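\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\Le}{\mathcal L}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\zb}{\overline z}
\newcommand{\G}{\Gamma}
\newcommand{\GV}{\Gamma^{\V}_p(\W)}
\newcommand{\U}{\Upsilon}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
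\newcommand{\pa}{\partial}
\newcommand{\ph}{\varphi}

\begin{document}

\title[Sharp Edge of the Wedge Theorems]
{Barriers and Sharp Edge of the Wedge Theorems in Hypo-Analytic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\parbox{310pt}{\Small{\sc Abstract.}
We determine which covectors can occur in the hypo-analytic wave-front set
of the boundary value of a solution on a wedge. They are exactly those which
admit approximate plurisubharmonic barriers. The method also gives the best
possible condition on the Levi form for excluding a characteristic covector,
the best possible condition on the second Levi form in a null direction, and
a sharp condition of each finite order.}
\end{center}\bigbreak

\section{Introduction}\label{intro}

A CR function need not be defined in a full neighborhood of a point in order
to be forced to extend. Tumanov \cite{tu} showed that under a minimality
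hypothesis a wedge suffices. The directions of extension depend on how the
wedge is placed relative to the Levi form, as Eastwood and Graham found in
\cite{eg1}. In \cite{eg} they gave sufficient conditions for extension in
terms of the hypo-analytic wave-front set of Baouendi, Chang and Treves
\cite{bct}. A weaker sufficient condition on the Levi form was then found for
CR functions by Zaitsev and Zampieri \cite{zz}. The purpose of this paper is
to give conditions which are necessary as well as sufficient.

We work in the setting of \cite{eg}, which is recalled in \S\ref{hypo}. Let
$M$ be a hypo-analytic manifold with involutive structure $\V$, let $\W$ be a
wedge in $M$ with strongly noncharacteristic edge $E$, and let $p\in E$. The
case of a full neighborhood is included by taking $\W=E$ to be open. Write
$\iota_E:E\to M$ for the inclusion and $\G_p(\W)\subset T_pM$ for the
direction wedge, and set
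$$
\GV=\{L\in\V_p:\Re L\in T_pE,\ \Im L\in\G_p(\W)\}.
$$
The real covectors annihilating $\V_p$ form the space $T_p^\circ M$. For
$\s\in T_p^\circ M$ and sections of $\V$, the Levi form and the second Levi
form are
$$
\Le_\s(L,L')=\frac1{2i}\s([L,\overline{L'}]),\qquad
\Le^2_\s(L)=\s([L,[L,\overline L]]),
$$
and $\Le_\s(L)$ stands for $\Le_\s(L,L)$. The object of study is
$$
\Sigma_p(\W)=\bigcup_u WF^E_p(bu)\subset T_p^\circ E\setminus\{0\},
$$
where $u$ ranges over all solutions which are defined on $\W$ near $p$ and
have a distribution boundary value $bu$ on $E$.

The main theorem of \cite{eg} says that $\Sigma_p(\W)$ lies in the polar of
$\Re\GV$, and that it omits $\iota_E^*\s$, for $\s\in T_p^\circ M$, if some
$L\in\GV$ has one of three properties:
\begin{itemize}
\item $\Le_\s(L)<0$;
\item $\Le_\s(L)=0$ and $\Le_\s(\,\cdot\,,L)\ne0$;
\item $\Le_\s(L)=0$, $\Le_\s^2(L)\neq0$ and $|\arg\Le^2_\s(L)|<\pi/6$.
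\end{itemize}

Our first result identifies $\Sigma_p(\W)$ for every structure and every
wedge. Fix a hypo-analytic chart $Z$ with $Z(p)=0$, and let $|q|$ be the
norm of $q\in M$ in some coordinates centered at $p$. Each
$\s\in T_p^\circ E$ equals $\iota_E^*d(\zeta\cdot Z)$ for a unique
$\zeta\in\C^m$. Put $\ell_\s(z)=-\Im(\zeta\cdot z)$. Let $B\subset\C^m$ be a
ball about $0$ and $U$ a neighborhood of $p$ with $Z(U)\subset B$. An
{\em $\e$-barrier} for $\s$ on $(B,U)$ is a plurisubharmonic function $\ph$
on $B$ such that
\begin{equation}\label{barrier}
\begin{gathered}
\ph(0)=0,\qquad \ph(z)\le\ell_\s(z)+O(|z|^2)\ \text{ as }z\to0,\\
\ph(Z(q))\le\e|q|^2\ \text{ for }q\in\overline\W\cap U.
\end{gathered}
\end{equation}
The constant in $O(|z|^2)$ may depend on $\ph$.

\begin{theorem}\label{main}
For $\s\in T_p^\circ E\setminus\{0\}$ the following are equivalent:
\begin{enumerate}
\item $\s\in\Sigma_p(\W)$.
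\item There is a pair $(B,U)$ on which $\s$ has an $\e$-barrier for every
$\e>0$.
\item $\s\in WF_p^E(bu)$ for a solution $u$ which is continuous on
$\overline\W$ near $p$.
\end{enumerate}
\end{theorem}

No assumption of finite type, minimality or real-analyticity is made. Since
barriers can be added, $\Sigma_p(\W)\cup\{0\}$ is always a convex cone. Our
second result gives the optimal form of the conditions in \cite{eg}.

\begin{theorem}\label{levi}
Let $\s\in T_p^\circ M\setminus\{0\}$. Then
$\iota_E^*\s\notin\Sigma_p(\W)$ if one of the following holds:
\begin{enumerate}
\item[(a)] There is a trigonometric polynomial
$L(\theta)=\sum_jL_je^{ij\theta}$, $L_j\in\V_p$, all of whose values lie in
$\GV$, such that
\begin{equation}\label{loop}
\Le_\s(L_0)+2\sum_{j>0}\Le_\s(L_j)<0.
\end{equation}
\item[(b)] There is a section $L$ of $\V$ with $L|_p\in\GV$,
$\Le_\s(L)=0$, and
$$\Re\Le^2_\s(L)+\sqrt3\,|\Im\Le^2_\s(L)|>0.$$
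\end{enumerate}
Both conditions are best possible. If {\rm(a)} fails, there is a wedge in a
quadric hypersurface with the same $\V_p$, $\GV$ and $\Le_\s$, for which
$\iota_E^*\s\in\Sigma_p(\W)$. If $\Re\mu+\sqrt3|\Im\mu|\le0$, there is a
wedge in a hypersurface of $\C^2$, and $L\in\GV$ with $\Le_\s(L)=0$ and
$\Le^2_\s(L)=\mu$, for which $\iota_E^*\s\in\Sigma_p(\W)$.
\end{theorem}

Constant loops in (a) give the first condition of \cite{eg}. Loops of degree
one show that the second may be weakened to: $\Le_\s(L)=0$ and $\Le_\s$ is
indefinite (Corollary~\ref{question}). This answers a question raised in
\cite{eg}. For continuous CR functions that answer already follows from
\cite{zz}, which is the closest earlier work. There extension is obtained in
the direction of the Levi form of any vector whose complex line meets the
tangent cone of the wedge in an angle greater than $\pi/2$, and it is shown
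that $\pi/2$ cannot be lowered. Being optimal, (a) is implied by this angle
condition. It is strictly weaker, already for a quadric in $\C^4$
(Example~\ref{hexagon}).

Condition (b) widens the sector $|\arg\Le^2_\s(L)|<\pi/6$ of \cite{eg} to
$|\arg\Le^2_\s(L)|<5\pi/6$. Both (a) and (b) are derived from
Theorem~\ref{order}, which treats a leading term of any degree and any
number of variables. For higher order conditions phrased in terms of sectors
or rays in a single complex line, see \cite{fr}, \cite{bz} and, also for
wedges, \cite{bzz}. The test on two rays by which we deduce (b) is of that
kind, and for continuous CR functions the sufficiency of (b) may overlap
with \cite{bzz}.

Like \cite{bct} and \cite{eg}, we use the FBI transform and a deformation of
contour. However, we do not look for a contour on which the transform
decays. We assume that it does not decay, and use all the contours in the
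wedge to bound a plurisubharmonic function formed from its logarithm.
Arguments with such functions and Hartogs' lemma are familiar from the work
of Sj\"ostrand \cite{sj}. The converse statements rest on $L^2$ existence
theorems and on Poletsky's theorem on disc envelopes.

The definitions and quoted results are collected in \S\ref{hypo}.
Theorem~\ref{main} is proved in \S\ref{bar}. In \S\ref{finite} we prove
Theorem~\ref{levi} and its higher order version, and give an application to
generic submanifolds.

\section{Hypo-analytic Structures and Wedges}\label{hypo}

For details on the following notions see \cite{t}, \cite{bct} and
\cite[\S2]{eg}. A hypo-analytic structure on a smooth manifold $M$ of
dimension $m+n$ is given by local smooth maps $Z$ to $\C^m$ with
$dZ_1\wedge\dots\wedge dZ_m\ne0$, related on overlaps by biholomorphisms.
The bundle $\V\subset\C TM$ is the annihilator of the $dZ_j$, and a solution
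is a distribution annihilated by its sections. The structure is CR if
$\V\cap\overline\V=0$. A submanifold $E$ is strongly noncharacteristic if
$\C TM=\V+\C TE$ along $E$, and maximally real if the sum is direct. In
either case the restriction of $Z$ makes $E$ a hypo-analytic manifold.

Near $p$, a wedge with edge $E$ has the form $\W=\{t''\in\G''\}$, where
$t''$ is part of a coordinate system, $E=\{t''=0\}$, and $\G''$ is an open
convex cone. Its direction wedge is $\G_p(\W)=(dt'')^{-1}(\G'')$. A solution
on $\W$ is a smooth function of $t''$ with values in distributions in the
other variables. It has a boundary value if this function extends
continuously to $t''=0$, in each such coordinate system.

Let $X$ be maximally real, and identify it with $Z(X)$. A covector
$\s\in T_p^*X\setminus\{0\}$ lies outside $WF^X(f)$ if near $p$ the
distribution $f$ is a finite sum of boundary values of holomorphic functions,
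each defined on a wedge in $\C^m$ with edge $X$ having a direction $iv$ with
$v\in T_pX$ and $\s(v)<0$. If $f$ is a solution on $E$ and
$\s\in T_p^\circ E\setminus\{0\}$, then $\s\in WF^E(f)$ means that
$\iota_X^*\s\in WF^X(f|_X)$ for one, and hence by \cite{bct} for every,
maximally real $X\subset E$ through $p$.

Fix such an $X$. After a linear change of $Z$, the differential $dZ$ is real
on $T_pX$. Put $x=\Re Z$, and complete $t''$ to defining functions
$t=(t',t'')$ for $X$. Then $(x,t)\in\R^m\times\R^n$ are coordinates centered
at $p$, in which
\begin{equation}\label{adapted}
\begin{gathered}
X=\{t=0\},\qquad \W=\{t\in\G\},\qquad \G=\R^{n'}\times\G'',\\
Z=x+i\U(x,t),\qquad \U(0)=0,\qquad \pa_x\U(0)=0.
\end{gathered}
\end{equation}
Subtracting from $Z$ a quadratic polynomial in $Z$, we can also arrange that
$\U(x,0)=O(|x|^3)$. We identify $\s\in T_p^\circ E$ with the vector in
$\R^m$ representing $\iota_X^*\s$. Then $\ell_\s(z)=-\s\cdot\Im z$.

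The equations defining a solution express its $t$-derivatives in terms of
its $x$-derivatives. So a solution $u$ with a boundary value is a continuous
function of $t\in\G\cup\{0\}$, smooth on $\G$, with values in distributions
in $x$ (see \cite[Proposition I.4.3]{t} and \cite{eg}). Its value at $t=0$
is $f=bu|_X$. Write $dZ=dZ_1\wedge\dots\wedge dZ_m$.

\begin{lemma}\label{stokes}
Let $\chi(x)$ be a smooth cutoff function and $t\in\G$, with
$\supp\chi\times[0,1]t$ in the neighborhood where $u$ is given. There are
$C$ and $N$ such that every entire function $H$ satisfies
$$
\Big|\int_X\chi H(Z)f\,dZ\Big|\le C\max_{|\alpha|\le N}\max_{S}
|(\pa^\alpha H)(Z)|,
$$
where $S=(\supp\chi\times\{t\})\cup(\supp d\chi\times[0,1]t)$.
\end{lemma}

\begin{proof}
The form $H(Z)u\,dZ$ is closed. Apply Stokes' theorem to its product with
$\chi$ on $\{(x,\tau t):0\le\tau\le1\}$. The distributions
$u(\cdot,\tau t)$ are equicontinuous on $\supp\chi$ by the Banach--Steinhaus
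theorem.
\end{proof}

Put $[z]^2=\sum z_j^2$, and $\langle\zeta\rangle=([\zeta]^2)^{1/2}$ when
$|\Im\zeta|<|\Re\zeta|$. For $f$ of compact support in a ball $U_0$ about
$0$ in $X$, set
$$
F^\ka(f;z,\zeta)=\int_X e^{-i\zeta\cdot Z-\ka\langle\zeta\rangle[z-Z]^2}f\,dZ.
$$
We use Theorem 2.2 of \cite{bct} in the form given in
\cite[Proposition 2.6]{eg}.

\begin{proposition}\label{FBI}
There is a constant $A_0$ with the following property. Let
$\ka>A_0\sup_{U_0}|\pa_x^2\U(x,0)|$. If
$|F^\ka(f;z,\zeta)|\le Ce^{-c|\zeta|}$, with $c>0$, for all $z$ near $0$ and
all $\zeta$ in a complex conic neighborhood of $\s$, then
$\s\notin WF_0^X(f)$.
\end{proposition}

Two reductions from \cite[\S2]{eg} will be needed in \S\ref{finite}. The
first, due to Chang \cite{chang}, adds variables to make the structure CR.
It preserves $\V_p$, $\GV$ and the two Levi forms, and it carries the
wave-front set of a boundary value into that of its pullback. The second
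\cite[Lemma 2.7]{eg} says that in the CR case, given $L\in\V_p$ with
$\Re L\in T_pE$, one can choose $X$ so that $\Re L\in T_pX$.

Finally we list the facts about plurisubharmonic functions which we use. The
constant $-\infty$ is not counted as plurisubharmonic, and a star denotes
upper semicontinuous regularization.
\begin{enumerate}
\item[(P1)] (Hartogs' lemma.) Let $\ph_j$ be plurisubharmonic and locally
uniformly bounded above on a domain. Then $\ph=(\limsup\ph_j)^*$ is
plurisubharmonic or identically $-\infty$, and
$\limsup\max_K\ph_j\le\max_K\ph$ for every compact $K$.
\item[(P2)] (\cite{ot}.) If $\ph$ is plurisubharmonic on a ball $B$ about $0$
and $\ph(0)=0$, there is $g$ holomorphic on $B$ with $g(0)=1$ and
$\int_B|g|^2e^{-\ph}\le C$, where $C$ depends only on $B$.
\item[(P3)] (\cite[\S4.4]{h1}.) If $\psi$ is plurisubharmonic on a
pseudoconvex domain $\Omega\subset\C^n$, there is a holomorphic
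$g\not\equiv0$ with $\int_\Omega|g|^2e^{-\psi}(1+|z|^2)^{-3n}<\infty$.
\item[(P4)] (\cite{p}.) Let $P$ be continuous on a domain
$\Omega\subset\C^n$. The infimum of
$\frac1{2\pi}\int_0^{2\pi}P(\gamma(e^{i\theta}))\,d\theta$ over the closed
analytic discs $\gamma$ in $\Omega$ with $\gamma(0)=z$ is a plurisubharmonic
function of $z$, or is identically $-\infty$.
\end{enumerate}

\section{Barriers}\label{bar}

All our constraints on the wave-front set come from the next proposition. We
keep track of the constants because it will be applied to rescaled
structures. Let $A_1\ge A_0$ be a sufficiently large constant depending only
on $m$.

\begin{proposition}\label{key}
In coordinates \eqref{adapted}, suppose that $|\U|\le R/4$ and
$|\pa_x\U|\le1/4$ on $D=\{|x|\le3R,\ |t|\le T\}$. Let $u$ be a solution on
the part of $\W$ in a neighborhood of $D$, with boundary value $f$ on $X$.
Let $\s\in WF_0^X(f)$ with $|\s|=1$. If $\ka\ge2/R$ and
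$\ka>A_1\sup_D|\pa_x^2\U|$, then there is a plurisubharmonic function $\ph$
on $\C^m$ with $\ph(0)=0$ and
\begin{equation}\label{keyineq}
\ph(a+ib)\le-\s\cdot v+2\ka|v|^2+\frac{|\pa_x\U(a,t)|^2}{2\ka},
\qquad v=b-\U(a,t),
\end{equation}
whenever $|a|<R$, $|b|<R/4$, $t\in\overline\G$ and $|t|\le T$.
\end{proposition}

\begin{proof}
Choose $\chi$ supported in $\{|x|<3R\}$ and equal to $1$ on $\{|x|\le2R\}$.
By Proposition~\ref{FBI} there are $z_j\to0$ and $\zeta_j$ such that
$\la_j=|\zeta_j|\to\infty$, $\zeta_j/\la_j\to\s$, and
$|F^\ka(\chi f;z_j,\zeta_j)|\ge e^{-\la_j/j}$. The functions
$$
\ph_j(z)=\la_j^{-1}\log\big|e^{i\zeta_j\cdot z}F^\ka(\chi f;z,\zeta_j)\big|
$$
are plurisubharmonic and locally uniformly bounded above, and
$\liminf\ph_j(z_j)\ge0$. By (P1), $\ph=(\limsup\ph_j)^*$ is plurisubharmonic
and $\ph(0)\ge0$.

Set
$$
Q(w)=\Re(i\s\cdot w-\ka[w]^2)=-\s\cdot\Im w+\ka|\Im w|^2-\ka|\Re w|^2.
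$$
Fix $t\in\G$ with $|t|\le T$, and apply Lemma~\ref{stokes} to
$H(Z)=\exp(i\zeta_j\cdot(z-Z)-\ka\langle\zeta_j\rangle[z-Z]^2)$. Derivatives
of $H$ cost only powers of $\la_j$, so
$$
\limsup\ph_j(z)\le\max_S Q(z-Z).
$$
We estimate the right side for $z=a+ib$ on each of the two parts of $S$.

On $\supp d\chi\times[0,1]t$, the vector $w=z-Z$ has $|\Re w|\ge R$ and
$|\Im w|\le R/2$. Since $\ka R\ge2$,
$$
Q(w)\le R/2-3\ka R^2/4\le-\ka R^2/2\le-2/\ka.
$$
This is less than the right side of \eqref{keyineq}, which is at least
$-1/(8\ka)$.

On $\supp\chi\times\{t\}$, write $h=x-a$ and $g=\U(x,t)-\U(a,t)$, so that
$z-Z=-h+i(v-g)$. We have $|g|\le|h|/4$, and by Taylor's theorem
$|g|\le|\pa_x\U(a,t)||h|+\ka|h|^2/4$. Hence
\begin{align*}
Q(z-Z)&\le-\s\cdot v+|g|+2\ka|v|^2+2\ka|g|^2-\ka|h|^2\\
&\le-\s\cdot v+2\ka|v|^2+|\pa_x\U(a,t)||h|-\ka|h|^2/2.
\end{align*}
Maximizing in $|h|$ gives the right side of \eqref{keyineq}. That expression
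is continuous in $(a,b,t)$, so the bound passes to the regularization $\ph$
and to $t\in\overline\G$. Taking $a=b=0$ and $t=0$ gives $\ph(0)=0$.
\end{proof}

Putting $a=b=0$ in \eqref{keyineq} and letting $t\to0$ along a ray, one finds
$\s\cdot\pa_t\U(0)t\ge0$ for $t\in\G$. This is the statement of \cite{eg}
that $\Sigma_p(\W)$ lies in the polar of $\Re\GV$.

\begin{proof}[Proof of Theorem~\ref{main}]
Condition (2) is unaffected by a change of chart or by a positive rescaling
of $\s$, and it persists when $B$ and $U$ are shrunk. So we may use
coordinates \eqref{adapted} with $\U(x,0)=O(|x|^3)$, and take $|\s|=1$.
Clearly (3) implies (1).

Assume (1). Since $\U=O(|x|^2+|t|)$, Proposition~\ref{key} applies with some
small $R$ and $T$ and with all large $\ka$. Let $B=\{|z|<R/4\}$, and choose
$U\subset D$ with $Z(U)\subset B$. With $t=0$, \eqref{keyineq} gives
$\ph\le\ell_\s+O(|z|^2)$. With $a+ib=Z(x,t)$ we have $v=0$, and it gives
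$\ph(Z(x,t))\le C(|x|^2+|t|^2)/\ka$ with $C$ independent of $\ka$. This
proves (2).

Now assume that (2) holds and (3) fails. Choose
$D=\{|x|\le3R,\ |t|\le T\}\subset U$ with $3R\le1$ and
$|\U(x,0)|\le|x|^2/8$ for $|x|\le3R$. Let $K=D\cap\overline\W$, and let $\A$
be the closure in $C(K)$ of the functions $g\circ Z$ with $g$ holomorphic on
$B$. Its elements are continuous solutions, so $\s\notin WF_0^X(u|_X)$ for
all $u\in\A$. In the integrals below $Z$ means $Z(x,0)$. A quantity is
called exponentially small if it is $O(e^{-c'\la})$ as $\la\to\infty$ for
some $c'>0$, uniformly in the other parameters.

\smallskip
{\em Step 1: a uniform estimate.} For $u\in\A$, $\la\ge1$ and
$\xi\in\R^m$, set
$$
J(u;\la,\xi)=\int_{|x|\le R}e^{-i\la\xi\cdot Z-\la[Z]^2}u\,dZ.
$$
If $|\xi|\le2$, $v\in\R^m$ and $\tau\ge0$, then at $z=Z+i\tau v$ we have
\begin{equation}\label{phase}
\Re(-i\xi\cdot z-[z]^2)\le\tau\,\xi\cdot v+2\tau^2|v|^2-|x|^2/2.
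\end{equation}
The case $\tau=0$ shows that inserting in $J$ a cutoff of arbitrarily small
support makes an exponentially small error. On that support $u$ is a finite
sum of boundary values from wedges with directions $iv$, where
$\s\cdot v<0$. Shift each term to $Z+i\tau v$ with $\tau$ small, as in
Lemma~\ref{stokes}. By \eqref{phase}, $J$ is exponentially small for $\xi$
near $\s$.

Thus $\A$ is the union of the closed, convex, symmetric sets
$$
\{u:|J(u;\la,\xi)|\le je^{-\la/j}\text{ for all }\la\ge1,\
|\xi-\s|\le1/j\},\qquad j\ge1.
$$
By Baire's theorem one of them contains a ball about $0$. So there are $C$
and $0<c\le1/2$ such that
\begin{equation}\label{uniform}
|J(u;\la,\xi)|\le Ce^{-c\la}\max_K|u|\qquad(u\in\A,\ |\xi-\s|\le2c).
\end{equation}

\smallskip
{\em Step 2: test functions.} Take an $\e$-barrier $\ph$, with $\e$ so small
that $\ph\circ Z\le c/2$ on $K$ and $\ph\circ Z\le|x|^2/8$ on $X\cap D$.
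Choose $\ka\ge1$ and $r_0>0$ with $\ph\le\ell_\s+\ka|z|^2$ on the ball
$\{|z|\le r_0\}\subset B$. Let $g_\la$ be given by (P2) with the weight
$2\la\ph$. Suppose that $\ph\le\vartheta$ on a compact subset of $B$, with
$\vartheta$ continuous. Upper semicontinuity and the submean value
inequality on small balls then give $|g_\la|\le e^{\la\vartheta+o(\la)}$
uniformly on that subset. In particular
$|g_\la\circ Z|\le e^{c\la/2+o(\la)}$ on $K$. Also
$G(z)=g_\la(z)e^{-i\la\s\cdot z}$ satisfies $G(0)=1$ and
\begin{align}
|G(z)|&\le e^{\la\ka|z|^2+o(\la)}&&(|z|\le r_0),\label{G1}\\
|G(Z)e^{-i\la\xi\cdot Z-\la[Z]^2}|&\le e^{-\la|x|^2/2+o(\la)}
&&(|x|\le R,\ |\xi|\le1).\label{G2}
\end{align}

Let $N=2\ka$. Choose $0<r\le\min(R,r_0/2)$ so small that
$|\U(x,0)|^2\le|x|^2/(4N)$ for $|x|\le r$, and set
$$
I_\nu(\xi)=\int_{|x|\le r}G(Z)e^{-i\la\xi\cdot Z-\nu\la[Z]^2}dZ,
\qquad\nu=1,N.
$$
By \eqref{G2}, $I_1(\xi)$ differs from $J(g_\la\circ Z;\la,\s+\xi)$ by an
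exponentially small amount. So by \eqref{uniform} it is exponentially small
for $|\xi|\le2c$. The formula for the Fourier transform of a Gaussian gives
$$
I_N(\xi)=\Big(\frac{\la}{4\pi(N-1)}\Big)^{m/2}
\int_{\R^m}I_1(\xi+\eta)\exp\Big(-\frac{\la|\eta|^2}{4(N-1)}\Big)d\eta.
$$
Let $|\xi|\le c$. The region $|\eta|\le c$ contributes an exponentially small
amount. So does the region $|\eta|>c$, because \eqref{G2} and the inequality
$|\eta||\U(x,0)|\le|x|^2/2+|\eta|^2/(8N)$ give
$|I_1(\xi+\eta)|\le e^{\la|\eta|^2/(8N)+o(\la)}$. Therefore $I_N(\xi)$ is
exponentially small for $|\xi|\le c$.

\smallskip
{\em Step 3: the mean value property.} Let $\beta=\min(r/8,c/(2N))$ and
consider
$$
I=\int_{|b|\le\beta}\int_{|a|\le r}G(a+ib)e^{-N\la|a+ib|^2}\,da\,db.
$$
By \eqref{G1}, the part outside the ball $\{|z|\le\beta\}$ is exponentially
small. Since $G$ is holomorphic and $G(0)=1$, it follows that
$I\sim(\pi/N\la)^m$.

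On the other hand, $|z|^2=[z]^2-2ib\cdot z$ when $\Im z=b$. So the inner
integral is that of the holomorphic form
$G(z)e^{-i\la\xi\cdot z-N\la[z]^2}dz$, where $\xi=-2Nb$ and $|\xi|\le c$.
Move its contour linearly to $\{a+i\U(a,0):|a|\le r\}$. On the lateral
boundary $|\Re z|=r$ and $|\Im z|\le r/8$. There, by \eqref{G1}, the
integrand is at most
$$
\exp\big(\la r^2(\tfrac{65}{64}\ka-\tfrac{61}{64}N)+o(\la)\big),
$$
which is exponentially small. The integral over the new contour is
$I_N(\xi)$. Hence $I$ is exponentially small, a contradiction.
\end{proof}

\section{Conditions of Finite Order}\label{finite}

Suppose now that the structure is CR, with $n\ge1$, and that
$\s\in T_p^\circ M\setminus\{0\}$. In \eqref{adapted} the map $\pa_t\U(0)$ is
then injective. Make a real linear change of $Z$, and write $(x,s)$ for $x$
and $y$ for $t$. We obtain $X=\{y=0\}$, $\W=\{y\in\G\}$, $\s=ds_1$, and
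\begin{equation}\label{CR}
Z=\big(x+iy+i\Psi(x,y,s),\ s+i\Phi(x,y,s)\big)\in\C^n\times\C^d,
\end{equation}
where $\Psi$ and $\Phi$ vanish at $0$ together with their differentials. We
write $z=x+iy$. Subtracting a holomorphic quadratic polynomial in $Z$ from
$Z_{n+1}$, and redefining $s_1$ as the real part, we can remove from
$\Phi_1$ the quadratic terms in $(x,s)$ alone, the terms $y_js_l$, and the
symmetric part of the terms $x_jy_l$. The quadratic part of $\Phi_1$ then
becomes
\begin{equation}\label{quadratic}
S(y,y)+A(x,y),\qquad S\text{ symmetric},\quad A\text{ skew}.
\end{equation}

Let $\Omega=\R^n+i\G$. By a {\em minorant} of a polynomial $P$ we mean a
plurisubharmonic function $\psi$ on $\Omega$ with $\psi\le P$. If there is a
minorant, there is a largest one, namely the regularized upper envelope of
all of them. If $P$ is homogeneous, the largest minorant is homogeneous of
the same degree.

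\begin{theorem}\label{order}
Let $P$ be a real polynomial on $\C^n$, homogeneous of degree $k\ge2$.
\begin{enumerate}
\item Suppose that in \eqref{CR} the quadratic part of $\Phi_1$ does not
involve $s$, and that
$$
\Phi(x,y,0)=O(|z|^{k-1}),\qquad\Phi_1(x,y,0)=P(z)+O(|z|^{k+1}).
$$
If $P$ has no minorant, then $\iota_E^*ds_1\notin\Sigma_0(\W)$.
\item If $P$ has a minorant, then $\iota_E^*ds\in\Sigma_0(\W)$ for the wedge
$\W=\{y\in\G\}$ in the hypersurface
$\{(z,w):w=s+iP(z),\ s\in\R\}\subset\C^{n+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose that $ds_1\in WF_0^X(f)$ for some boundary value $f$. Let
$k'=\max(k-2,1)$. Give weight $1$ to $x$ and $y$, weight $k-1$ to $s_1$, and
weight $k'$ to the other $s_l$. The monomials in the Taylor series of $\Psi$
have weight at least $2$. By hypothesis, those of $\Phi_1$ have weight at
least $k$, and those of the other $\Phi_l$ at least $k'+1$. Dilate the
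coordinates and the components of $Z$ by the corresponding powers of
$\delta$. This preserves $\G$ and the ray through $\s$. It replaces $\Psi$
and $\Phi$ by functions $\Psi^\delta$ and $\Phi^\delta$ which are $O(\delta)$
in $C^2$ on each bounded set, and on each bounded set
$$
\Phi_1^\delta(x,y,0)=\delta P(z)+O(\delta^2|z|^{k+1}).
$$

Fix $R\ge2$. For small $\delta$, Proposition~\ref{key} applies to
$\U=(y+\Psi^\delta,\Phi^\delta)$ with $T=R/8$ and $\ka=1$. Let $\ph$ be the
resulting function, and put $\psi(z)=\delta^{-1}\ph(z,0)$ for $z\in\C^n$.
Then $\psi(0)=0$, and \eqref{keyineq} with $t=0$ gives $\psi\le O(|z|^2)$
near $0$. Next let $y\in\overline\G$ and $|z|<R/8$, and take $a=(x,0)$,
$b=(y,0)$ and $t=y$ in \eqref{keyineq}. Then
$v=-(\Psi^\delta,\Phi^\delta)(x,y,0)$. Both $v$ and the derivative of $\U$ in
$(x,s)$ are $O(\delta|z|)$, so
$$
\psi(z)\le P(z)+C_R\,\delta|z|^2.
$$
Choosing $R$ and then $\delta$, we obtain plurisubharmonic functions $\psi_j$
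on $\C^n$ such that
\begin{equation}\label{psij}
\begin{gathered}
\psi_j(0)=0,\qquad\psi_j(z)\le C_j|z|^2\ \text{ near }0,\\
\psi_j(z)\le P(z)+|z|^2/j\ \text{ for }z\in\overline\Omega,\ |z|\le j.
\end{gathered}
\end{equation}

By (P1), $(\limsup\psi_j)^*$ is a minorant of $P$ unless $\psi_j\to-\infty$
locally uniformly on $\Omega$. Suppose the latter. Fix a unit vector
$y_0\in\G$, and set $h_j(\tau)=\psi_j(\tau y_0)$. On the half disc
$H=\{|\tau|\le2,\ \Im\tau\ge0\}$ we have $h_j\le C|\tau|^2$ for $j\ge2$, with
$C$ independent of $j$. Hence the subharmonic function
$h_j-C\Re\tau^2-4C\Im\tau$ is nonpositive on $H$. On the disc
$H'=\{|\tau-i|\le1/2\}$ it is at most $-K_j$, where $K_j\to\infty$. So on
$H\setminus H'$ it is at most $-K_j\omega$, where $\omega$ is the harmonic
measure of $\pa H'$. By Hopf's lemma, $\omega\ge c\Im\tau$ near $0$ for some
$c>0$. For a fixed large $j$ we conclude, using \eqref{psij} in the lower
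half plane, that
$$
h_j(\tau)\le-\max(\Im\tau,0)+O(|\tau|^2).
$$
Thus $h_j$ has negative mean on small circles about $0$, which contradicts
$h_j(0)=0$.

(2) Let $P_0$ be the holomorphic polynomial which equals $P$ on $\R^n$.
Replacing $w$ by $w-iP_0(z)$ changes $P$ by a pluriharmonic function. So we
may assume that $P=0$ on $\R^n$. Then $X=\R^{n+1}$, and $WF^X$ is the usual
analytic wave-front set, which contains the $C^\infty$ wave-front set
\cite[\S8.4]{h2}.

Apply (P3) to twice a minorant. Then use the submean value inequality on
balls of radius $\frac12\min(\dist(y,\pa\G),(1+|z|)^{-k})$. This gives a
holomorphic $g\not\equiv0$ on $\Omega$ with
$$
|g(z)|\le C(1+|z|)^N\big(1+\dist(y,\pa\G)^{-N}\big)e^{P(z)}.
$$
By \cite[Theorem 3.1.15]{h2}, $g$ has a nonzero distribution boundary value
$bg$. Choose $\chi\in C_0^\infty(\R^n)$ with $\langle bg,\chi\rangle=1$, and
fix $y_0\in\G$. Set
$$
u_\la=g\big(\la^{1/k}(z+iy_0/\la)\big)e^{i\la w}.
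$$
On $\overline\W\cap\{|z|\le1\}$ we have $\la(P(z+iy_0/\la)-P(z))\le C$, and
hence $|u_\la|\le C\la^{N'}$ for some $N'$. Therefore
$u=\sum_{\la=1,2,4,\dots}\la^{-N'-1}u_\la$ is a continuous solution there.

Let $\chi_1\in C_0^\infty(\R)$ have small support and integral $1$. As
$\la\to\infty$ through the powers of $2$,
$$
\int_Xu\,\chi(\la^{1/k}x)\chi_1(s)e^{-i\la s}\,dx\,ds
=\la^{-N'-1-n/k}(1+o(1)).
$$
Indeed, the term $u_\la$ gives the right side. The frequencies of the other
terms differ from $\la$ by at least $\la/2$, so together they contribute a
rapidly decreasing amount. Now the Fourier transform of
$\chi(\la^{1/k}x)\chi_1(s)$ decreases rapidly outside the ball of radius
$\la^{3/4}$. If $ds$ were not in the $C^\infty$ wave-front set of $u|_X$ at
$0$, the integral would therefore decrease rapidly in $\la$. Hence
$ds\in WF_0^X(u|_X)$.
\end{proof}

For $k=2$ and $k=3$ the condition $\Phi(x,y,0)=O(|z|^{k-1})$ is automatic,
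and the existence of a minorant can be expressed through the Levi forms. We
begin with $k=2$.

\begin{lemma}\label{discs}
The polynomial $P=S(y,y)+A(x,y)$ has a minorant if and only if
$\int_0^{2\pi}P(\gamma(e^{i\theta}))\,d\theta\ge0$ for every polynomial map
$\gamma$ of the closed unit disc into $\Omega$ with $\gamma(0)\in i\G$.
\end{lemma}

\begin{proof}
Let $\psi$ be the largest minorant. For $a\in\R^n$ we have
$P(z+a)=P(z)+A(a,y)$, and $A(a,y)$ is pluriharmonic. So $\psi$ obeys the same
rule, and $\psi(z)=\psi(iy)+A(x,y)$. In particular $\psi(iy)$ is finite for
almost every $y\in\G$. For such $y$, the function
$\psi(\tau y)=\psi(iy)(\Im\tau)^2$ is subharmonic in $\Im\tau>0$, so
$\psi(iy)\ge0$. By upper semicontinuity $\psi\ge0$ on all of $i\G$. The mean
of $P\circ\gamma$ is at least $\psi(\gamma(0))$, and is therefore
nonnegative.

Conversely, suppose that all these means are nonnegative. By polynomial
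approximation, the envelope in (P4) is nonnegative on $i\G$. It is therefore
a minorant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{levi} for condition {\rm(a)}]
By Chang's reduction we may assume that the structure is CR. Use coordinates
\eqref{CR}, and let $P$ be the quadratic part \eqref{quadratic} of $\Phi_1$.
Identify $\sum c_j\pa_{\zb_j}\in\V_p$ with $c=(c',c'')\in\C^n$, split in the
same way as $y=(y',y'')$. Then
$$
\GV=\{c:\Im c''=0,\ \Re c''\in\G''\},\qquad
\Le_\s(c)=\sum_{j,l}P_{\zb_jz_l}\,c_j\overline{c_l}.
$$
For the second formula, note that $\pa_{\zb_j}$ extends to a section of $\V$
in which the coefficient of $\pa_{s_1}$ is $-i\pa_{\zb_j}\Phi_1$ up to terms
of second order. Observe also that $P(ic)=S(c,c)=2\Le_\s(c)$ for real $c$.

Consider a loop $L(\theta)=\sum L_je^{ij\theta}$ in $\GV$ with $L_0$ real in
these coordinates, and set
$$
\gamma(\tau)=i\Big(L_0+2\sum_{j>0}\overline{L_j}\,\tau^j\Big).
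$$
As $L''(\theta)$ is real, $\Im\gamma''(e^{-i\theta})=L''(\theta)$. By
convexity $\gamma$ maps the closed disc into $\Omega$. Since $P$ is the sum of
a Hermitian form and a pluriharmonic polynomial,
\begin{equation}\label{mean}
\begin{aligned}
\frac1{2\pi}\int_0^{2\pi}P(\gamma(e^{i\theta}))\,d\theta
&=P(iL_0)+4\sum_{j>0}\Le_\s(L_j)\\
&=2\Big(\Le_\s(L_0)+2\sum_{j>0}\Le_\s(L_j)\Big).
\end{aligned}
\end{equation}
Every disc as in Lemma~\ref{discs} arises in this way, from the real loop
$L(\theta)=\Im\gamma(e^{-i\theta})$.

Suppose that (a) holds. The mean $L_0$ of the loop lies in $\GV$, so we can
choose $X$ with $\Re L_0\in T_pX$. This says that $L_0$ is real in the
coordinates. By \eqref{mean} and Lemma~\ref{discs}, $P$ has no minorant, and
Theorem~\ref{order}(1) applies.

If (a) fails, choose any $X$. Then \eqref{mean} is nonnegative for all the
discs, so $P$ has a minorant. The quadric $\{\Im w=P(z)\}$, with edge
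$\{y''=0\}$ and wedge $\{y\in\G\}$, has the same $\V_p$, $\GV$ and $\Le_\s$
as $M$. Theorem~\ref{order}(2) applies to it.
\end{proof}

\begin{corollary}\label{question}
Let $\s\in T_p^\circ M$. If $\Le_\s$ has a negative eigenvalue and
$\Le_\s(L)\le0$ for some $L\in\GV$, then $\iota_E^*\s\notin\Sigma_p(\W)$.
\end{corollary}

\begin{proof}
The real space $\V_p^E=\{L'\in\V_p:\Re L'\in T_pE\}$ spans $\V_p$ over $\C$
\cite[proof of Lemma 2.7]{eg}, and $\GV$ is open in it. Choose
$L',L''\in\V^E_p$ with $\Le_\s(L'+iL'')<0$. For small $\e>0$ the loop
$L+2\e(L'\cos\theta-L''\sin\theta)$ lies in $\GV$. It has $L_0=L$ and
$L_1=\e(L'+iL'')$, so it satisfies \eqref{loop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{levi} for condition {\rm(b)}]
If $\Le_\s(\,\cdot\,,L)\ne0$, then $\Le_\s$ is indefinite and
Corollary~\ref{question} applies. Otherwise $\Le_\s^2(L)$ depends only on
$L|_p$, and we reduce to $n=1$ as in \cite{eg}. Make the structure CR, and
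choose $X$ with $\Re L\in T_pX$. Then $L|_p$ corresponds to a nonzero real
vector $y_0\in\G$. Restrict to $Y=\{y\in\R y_0\}$, with the wedge
$\{y=\tau y_0,\ \tau>0\}$. This does not change the boundary value on $X$.
Nor does it change the two Levi forms of $L$, since $L|_p$ has an extension
tangent to $Y$.

So let $n=1$, $\G=\{y>0\}$ and $L|_p=\pa_{\zb}$. As $\Le_\s(L)=0$, the
quadratic part \eqref{quadratic} vanishes. Thus the hypotheses on $\Phi$ in
Theorem~\ref{order}(1) hold with $k=3$. Extend $\pa_{\zb}$ to a section of
$\V$ in which the coefficient of $\pa_{s_1}$ is $-i\pa_{\zb}\Phi_1$ up to
terms of third order. This gives
\begin{equation}\label{third}
\Le_\s^2(\pa_{\zb})=2iP_{z\zb\zb}.
\end{equation}
Write this number as $2\rho e^{i\beta}$ with $\rho>0$. In polar coordinates,
$P$ differs from $-\rho r^3\sin(\theta-\beta)$ by a harmonic polynomial.

Suppose that $P$ has a minorant. Then so does
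$-\rho r^3\sin(\theta-\beta)$, and its largest minorant is $r^3h(\theta)$,
where $h''+9h\ge0$ on $(0,\pi)$ in the sense of distributions. In particular
$h$ is continuous. For $\pi/6<\phi<5\pi/6$, integrate $h''+9h$ against
$\cos3(\theta-\phi)$ over $|\theta-\phi|\le\pi/6$. The result is
$$
0\le h(\phi-\pi/6)+h(\phi+\pi/6)\le-\sqrt3\,\rho\sin(\phi-\beta).
$$
Letting $\phi$ tend to $\pi/6$ and to $5\pi/6$ gives
$\cos\beta+\sqrt3|\sin\beta|\le0$, contrary to (b). So $P$ has no minorant,
and Theorem~\ref{order}(1) applies.

For optimality, suppose that $\Re\mu+\sqrt3|\Im\mu|\le0$, and take
$$
P=y\big(-(\Re\mu)(x^2+y^2/3)+2(\Im\mu)xy\big).
$$
By \eqref{third}, the hypersurface $\{\Im w=P(z)\}$ has
$\Le^2_\s(\pa_{\zb})=\mu$. The quadratic factor in $P$ is positive
semidefinite, so $0$ is a minorant on $\{y>0\}$. Theorem~\ref{order}(2)
completes the proof.
\end{proof}

The next example separates (a) from the angle condition of \cite{zz}.

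\begin{example}\label{hexagon}
Let $n=3$ and $a>0$. Take the quadric in $\C^4$, with edge $\R^4$, whose Levi
form for $\s=ds$ is
$$
\Le_\s(c)=|c_3|^2-2a\Im(c_1\overline{c_2}).
$$
Let $\G$ be the set of $y$ such that $y_3>0$ and $(y_1+iy_2)/y_3$ lies in the
open hexagon whose vertices are the sixth roots of unity.

A complex line which meets the tangent cone of the wedge in an angle of at
least $\pi/2$ corresponds to a vector $c=y+i\tilde y$ with
$y,\tilde y\in\overline\G$. Checking on the vertices, one has
$|y_1\tilde y_2-y_2\tilde y_1|\le\frac{\sqrt3}2y_3\tilde y_3$. Hence
$$
\Le_\s(c)\ge y_3^2+\tilde y_3^2-\sqrt3\,a\,y_3\tilde y_3.
$$
So for $a\le2/\sqrt3$ the angle condition yields no negative value of
$\Le_\s$.

Nevertheless (a) holds for every $a>1$. The function
$h(\tau)=\tau(1+\tau^6)^{-1/3}$ belongs to the Hardy space $H^2$, and
$h(e^{i\theta})^6=(2\cos3\theta)^{-2}$ is positive. Therefore
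$$
L(\theta)=(\Re h,\ \Im h,\ |h|)(e^{i\theta})
$$
is a square integrable loop in $\overline\G$. If $h=\sum_{j>0}h_j\tau^j$, the
first two components of $L_j$ are $h_j/2$ and $h_j/2i$ for $j>0$, and they
vanish for $j=0$. By Parseval's formula, the left side of \eqref{loop} is
$(1-a)\sum|h_j|^2<0$. A Fej\'er mean of $L$ of high order, plus a small
positive multiple of $(0,0,1)$, is then a trigonometric polynomial with
values in $\G$ which satisfies \eqref{loop}.
\end{example}

We close with the corresponding edge of the wedge theorem for CR functions.

\begin{corollary}\label{twosided}
Let $M\subset\C^m$ be a generic submanifold. Let $\W^\pm\subset M$ be wedges
with the same maximally real edge $X$ and with opposite directions at $p$.
Suppose that each nonzero $\s\in T_p^\circ M$ satisfies {\rm(a)} or {\rm(b)}
for one of the two wedges. If $f$ is the boundary value of CR distributions
on both $\W^+$ and $\W^-$, then near $p$ it is the restriction of a function
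holomorphic in a neighborhood of $p$ in $\C^m$.
\end{corollary}

\begin{proof}
By \cite[Corollary 3.2]{eg}, $WF_p^X(f)\subset\iota_X^*T_p^\circ M$. By
Theorem~\ref{levi} this set is empty, so $f$ is hypo-analytic at $p$
\cite{bct}.
\end{proof}

The corollary applies to Example~\ref{hexagon} and the opposite wedge
whenever $a>1$, since the constant loop $(0,0,1)$ satisfies (a) for $-ds$.

\end{document}
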